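# Exact t-distribution of velocities in a rarely kicked gas of inelastic hard rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The t-distribution with $|v|^{-3}$ tails, proposed by Taguchi and Takayasu for vibrated powder, is derived from collision dynamics with no assumption on clusters. It solves the nonlinear Boltzmann equation of inelastic hard rods exactly, for every coefficient of restitution. A gas driven by random kicks relaxes exponentially to a unique steady state. As the kicks become rare, this state converges to the t-distribution in both its center and its tails, with a width given in closed form. This limit holds outside an explicit countable set of restitution coefficients, and it can fail at each point of that set.

&nbsp;

The velocities of shaken grains are generally not Maxwellian. In a simulated vibrated bed, Taguchi and Takayasu [1] found that the velocity distribution of the fluidized phase is fitted by

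$$P_a(v)=\frac1{2a}\left[1+(v/a)^2\right]^{-3/2}.\tag{1}$$

They obtained this form by averaging Gaussian velocities over clusters with an assumed exponential size distribution. It was not derived from an equation of motion, and $a$ was a fitting parameter.

Kinetic theory has since explained several non-Gaussian tails, such as stretched exponentials under white-noise heating [2] and power laws in Maxwell models, where the collision rate is constant [3]. The work closest to ours is that of Ben-Naim, B. Machta and J. Machta [4]. By linearizing the Boltzmann equation at large velocity, they predicted stationary power-law tails, with exponent $-3$ for hard rods. Simulations with rare strong kicks support this picture [4,5]. They obtained the full distribution only for the one-dimensional Maxwell model, where it is a Lorentzian. For velocity-dependent rates, the published uniqueness theorems for steady or self-similar states that we know of treat nearly elastic collisions [6] or nearly constant rates [7].

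In this letter we determine the full distribution for hard rods and prove that the dynamics selects it, at strong as well as weak inelasticity. It is exactly Eq. (1). The proof joins two ingredients: an invariance of the Cauchy law, and a distance that collisions contract.

The model is a spatially homogeneous gas with restitution coefficient $e\in[0,1)$. Put $p=(1+e)/2$ and $q=(1-e)/2$. Velocities $v,w$ collide at rate $|v-w|$ and become $qv+pw$ and $pv+qw$. Each particle also receives independent kicks $v\to v+\xi$ at rate $\epsilon$. We assume only that $\langle\xi\rangle=0$ and $0<\langle\xi^2\rangle<\infty$. For Lipschitz $\phi$, the velocity law $f$ obeys

$$\frac d{dt}\int\phi\,df=\frac12\iint|v-w|\,\Delta\phi\;f(dv)f(dw)+\epsilon\int\langle\phi(v+\xi)-\phi(v)\rangle f(dv),\tag{2}$$

where $\Delta\phi=\phi(pv+qw)+\phi(qv+pw)-\phi(v)-\phi(w)$. A solution is a weakly continuous family of probability measures, with zero mean and locally bounded variance, that satisfies the time integral of Eq. (2).

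Below, $r$ runs over the two values $p,q$, and $\mathrm e$ is Euler's number. We write

$$L_r=-\ln r,\qquad H=pL_p+qL_q,\qquad U_f(x)=\int(v-x)_+\,f(dv).$$

We call $e$ *nonresonant* if $L_p/L_q$ is irrational. This excludes only countably many values, among them $e=0$. Every rational $e\in(0,1)$ is nonresonant, including the value $0.8$ used in Ref. [1]. Indeed, $p$ and $q$ then have the same reduced denominator, so $p^j=q^k$ would force $j=k$ and $p=q$.

Our results are the following.

**(A)** Let $e\in[0,1)$ and $\epsilon>0$. Equation (2) has a unique solution for every initial law with zero mean and finite variance, and a unique steady solution $f_\epsilon$. For every solution, $\|U_{f(t)}-U_{f_\epsilon}\|_{L^m}$ decays exponentially. Here $m=8/5$ for $e\ge2/3$ and $m=7/4$ for $e<2/3$.

**(B)** Let $\epsilon=0$, and test Eq. (2) with smooth compactly supported $\phi$. Then $P_a$ is stationary for every $e$ and $a$. If $e$ is nonresonant, every stationary law with finite first moment is a point mass or a translate of some $P_a$.

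**(C)** Let $e$ be nonresonant and put

$$a^2=\frac{\epsilon\,\langle|\xi|\rangle}{H}.\tag{3}$$

As $\epsilon\to0$, the law of $v/a$ under $f_\epsilon$ converges to $P_1$. Moreover, for any $x_\epsilon\to0$,

$$\sup_{0\le x\le x_\epsilon}\left|\frac{f_\epsilon(\pm v>x)}{P_a(v>x)}-1\right|\longrightarrow0.\tag{4}$$

If instead $e$ is resonant and $\xi=\pm1$, then $v/a$ has no limit law.

Since $a\sim\sqrt\epsilon$, Eq. (4) covers the center and the power-law tail, at all velocities small compared with a kick.

The first ingredient gives the stationarity in (B). It also covers the general t-distribution of Ref. [1], in any dimension $d$. For $\alpha>0$, let $P(v)\propto(1+|v|^2/a^2)^{-\alpha-d/2}$. We claim that, for bounded measurable $\phi$ and $0\le p\le1$,

$$\iint|v-w|^{2\alpha-1}\,[\phi(pv+qw)-\phi(v)]\,P(v)P(w)\,dv\,dw=0.\tag{5}$$

Hard rods are the case $d=\alpha=1$.

For $d=1$, scale $a$ to 1 and put $v=\tan\theta$, $w=\tan(\theta+\omega)$, with both angles taken modulo $\pi$. The weight in Eq. (5) becomes a constant times $|\sin\omega|^{2\alpha-1}d\theta\,d\omega$. Thus $\theta$ is uniform at fixed $\omega$.

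The function $h(\theta)=p\tan\theta+q\tan(\theta+\omega)$ is $\pi$-periodic and analytic in the upper half plane. It has positive imaginary part there and tends to $i$ as $\operatorname{Im}\theta\to\infty$. Shifting the contour upward shows that the mean of $\exp(ikh)$ over a period is $\mathrm e^{-k}$ for $k>0$. Hence $h(\theta)$ has the standard Cauchy law for every $p$, including $p=1$, which proves Eq. (5). This property of sums of tangents is known in statistics [8].

For $d>1$, write $w=v+z n$ with $|n|=1$, and integrate first along each line of direction $n$. The Jacobian supplies a factor $|z|^{d-1}$, and $P$ restricted to a line is again a t-distribution. We recover the one-dimensional identity with $\alpha$ replaced by $\alpha+(d-1)/2$.

The second ingredient is a contraction. Choosing $\phi=(v-x)_+$ in Eq. (2) gives

$$\partial_tU_f(x)=-J_f(x)+\epsilon\,[\langle U_f(x-\xi)\rangle-U_f(x)],\qquad J_f(x)=\frac12\iint K_x(v,w)f(dv)f(dw).\tag{6}$$

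Here $K_x=|v-w|\min(q|v-w|,|v-x|,|w-x|)$ if $x$ lies between $v$ and $w$, and $K_x=0$ otherwise. For $w<x$ and $x_r=w+(x-w)/r$, an equivalent form is

$$K_x=(v-w)\sum_r r\,[(v-x)_+-(v-x_r)_+].$$

The case $w>x$ is its mirror image.

Take two laws $f,g$ of zero mean, and put $u=U_f-U_g$ and $F=(f+g)/2$. The measure $f-g=u''$ annihilates affine functions, and $\partial_v^2K_x$ has compact support. Two integrations by parts therefore give

$$J_f-J_g=\int\mathcal L_wu\;F(dw),\qquad
\mathcal L_wu(x)=|x-w|\sum_r r\Big[u(x)-\frac{u(x_r)}r+2\int_1^{1/r}\!u\big(w+z(x-w)\big)dz\Big].\tag{7}$$

Write $u^{[k]}=\operatorname{sgn}(u)|u|^k$. The central estimate is that, for $m$ as in (A) and some $c=c(e)>0$,

$$\int u^{[m-1]}\,\mathcal L_wu\,dx\ \ge\ c\int|x-w|\,|u|^m\,dx\tag{8}$$

whenever the right side is finite. The left side then converges absolutely, by Hölder's inequality.

We prove Eq. (8) by reducing it to the positivity of an explicit function. By translation and reflection it suffices to treat $w=0$ and $x>0$. Write $m=2/(1+\delta)$, $y=4\delta/3$ and $L=L_p$, and fix the following constants.

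| Case | Range | $\delta$ | $\kappa$ | $\kappa'$ | $\gamma$ | $\tau_0$ |
|---|---|---|---|---|---|---|
| I | $0<q\le1/6$ | $1/4$ | $0.69$ | $0$ | $0.22$ | $7$ |
| II | $1/6<q\le1/2$ | $1/7$ | $0.81$ | $0.15L$ | $0.56$ | $2.7$ |

Thus $L<0.1824$ in case I and $L\le\ln2$ in case II.

Put $G(s)=\mathrm e^s\,u(\mathrm e^s)^{[m/2]}$ and normalize $\int G^2ds=\int_0^\infty x|u|^mdx=1$. With $G_\sigma(s)=G(s+\sigma)$, the left side of Eq. (8) is

$$D=\sum_r r\Big[1-r^\delta C(L_r)+2\int_0^{L_r}\mathrm e^{-\delta\sigma}C(\sigma)\,d\sigma\Big],\qquad
C(\sigma)=\int GG_\sigma\,\mathrm e^{\delta\lambda}\,ds,\tag{9}$$

where $\lambda=\ln|G_\sigma/G|$. Integrands are set to zero where $GG_\sigma=0$. Note that $\int|GG_\sigma|\,\mathrm e^{\pm\lambda}ds\le1$.

As in complex interpolation [9], we compare the real power with an imaginary one. Plancherel's theorem for $G|G|^{iy}$ provides a probability measure $\Pi$ such that

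$$\int GG_\sigma\,\mathrm e^{iy\lambda}ds=\int \mathrm e^{-i\tau\sigma}\,\Pi(d\tau)\quad\text{for all }\sigma.$$

Two approximations of $\mathrm e^{\delta\lambda}$ by trigonometric functions will bound $C$ from below and from above.

For the lower bound, let $R_1=\mathrm e^{\delta\lambda}-\cos y\lambda-\frac34\sin y\lambda$. It solves $R_1''+y^2R_1=(\delta^2+y^2)\mathrm e^{\delta\lambda}$ with $R_1(0)=R_1'(0)=0$, so

$$|R_1|\le(\delta^2+y^2)\int_0^1(1-z)\,\lambda^2\mathrm e^{z\delta\lambda}dz.$$

Insert $\lambda^2\mathrm e^{z\delta\lambda}\le4\mathrm e^{-2}\sum_\pm(1\mp z\delta)^{-2}\mathrm e^{\pm\lambda}$ and integrate. The result is

$$C(\sigma)\ge\int\big(\cos\tau\sigma-\tfrac34\sin\tau\sigma\big)\,d\Pi-\frac{\delta\vartheta}2,\qquad
\vartheta=\frac{200}{9\mathrm e^2\delta}\ln\frac1{1-\delta^2}.\tag{10}$$

We have $\vartheta<0.777$ in case I and $\vartheta<0.435$ in case II. In both cases $1-\vartheta>\gamma$.

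For the upper bound, let

$$R_2=\mathrm e^{\delta\lambda}-\kappa\cos y\lambda+\kappa'\sin y\lambda,\qquad
\chi=c_+\mathrm e^\lambda+c_-\mathrm e^{-\lambda},\qquad 2c_\pm=1-\kappa\pm(\delta+\kappa'y).$$

In case I, $c_+=0.28$ and $c_-=0.03$. In case II, $c_+>0.166$ and $c_->0.0136$. We claim that $|R_2|\le\chi$.

The difference $\chi-R_2$ and its derivative vanish at $\lambda=0$. Using $\mathrm e^{\delta\lambda}\le1+\delta \mathrm e^\lambda$, we find

$$(\chi-R_2)''\ge2\sqrt{(c_+-\delta^3)c_-}-(\delta^2+y^2).$$

This exceeds $0.178-0.174$ in case I and $0.094-0.057$ in case II, so $R_2\le\chi$. The weighted arithmetic–geometric mean inequality, applied to $c_-\mathrm e^{-\lambda}+\mathrm e^{\delta\lambda}$, gives

$$\chi+R_2\ge(1+\delta)(c_-/\delta)^{\delta/(1+\delta)}-\sqrt{\kappa^2+\kappa'^2}.$$

This exceeds $0.81-0.69$ in case I and $0.85-0.82$ in case II. The claim follows, and hence

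$$C(\sigma)\le1-\kappa+\int(\kappa\cos\tau\sigma+\kappa'\sin\tau\sigma)\,d\Pi.\tag{11}$$

Equations (9)–(11) give $D\ge\int S\,d\Pi$, where $S(\tau)=ps_p+qs_q$ and

$$s_r=\gamma(1-r^\delta)+r^\delta[\kappa(1-\cos\tau L_r)-\kappa'\sin\tau L_r]+\int_0^{L_r}\mathrm e^{-\delta\sigma}\big(2\cos\tau\sigma-\tfrac32\sin\tau\sigma\big)d\sigma.\tag{12}$$

It remains to show that $\inf S>0$. Evaluating the integral,

$$s_r=(\gamma-A)(1-r^\delta)+r^\delta\big[(\kappa-A)(1-\cos\tau L_r)+(B-\kappa')\sin\tau L_r\big],\tag{13}$$

$$A=\frac{\frac32\tau-2\delta}{\delta^2+\tau^2},\qquad B=\frac{2\tau+\frac32\delta}{\delta^2+\tau^2}.$$

Alternatively, writing all terms as one integral,

$$s_r=\int_0^{L_r}\mathrm e^{-\delta\sigma}\,[c_1\cos\tau\sigma+c_2\sin\tau\sigma-\delta(\kappa-\gamma)]\,d\sigma,\tag{14}$$

with $c_1=2+\kappa\delta-\kappa'\tau$ and $c_2=\kappa\tau-\frac32+\kappa'\delta$.

Put $\theta=|\tau|L$, $X=\kappa-A$ and $Y=\operatorname{sgn}(\tau)(B-\kappa')$. The square bracket in Eq. (13) is at least $-N$, where $N=\sqrt{X^2+Y^2}-X$. For $X>0$ we have $N\le\min(|Y|,Y^2/2X)$. We treat three ranges of $\tau$.

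Consider first the high range, $\theta\ge3\pi/2$. Let $\mu=1-p^{1+\delta}-q^{1+\delta}$. By Eq. (13) it suffices to check

$$2\mu(\gamma-A)(\kappa-A)>(1-\mu)Y^2.\tag{15}$$

As functions of $q$, $\mu$ is concave, $L$ is convex, and both vanish at zero. Hence $\mu/L$ decreases, which gives $\mu\ge0.53L$ in case I and $\mu\ge0.136L$ in case II. Also $z=1/|\tau|\le2L/(3\pi)$.

- In case I, $A\le0.059$ and $|Y|\le0.44L$. The left side of Eq. (15) exceeds $0.10L$ and the right side is below $0.04L$.
- In case II with $\tau>0$, we have $A\le0.221$ and $0\le B\le2.032z$, so $|Y|\le0.282L$. The left side exceeds $0.054L$ and the right side is below $0.050L$.
- In case II with $\tau<0$, we have $-A\ge\frac32z$ and $|Y|\le2z+0.15L$. The ratio $(2z+0.15L)^2/[(\gamma+\frac32z)(\kappa+\frac32z)]$ increases with $z$. It is therefore enough that
$$0.272\,(0.56+L/\pi)(0.81+L/\pi)-0.33L(1-0.136L)>0.$$
This quadratic decreases on $[0,\ln2]$ and exceeds $0.011$ at $\ln2$.

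Since $A\to0$ and $|Y|\to\kappa'$, these bounds also keep $S$ away from zero as $|\tau|\to\infty$.

Consider next the middle range, $|\tau|\ge\tau_0$ and $\theta\le3\pi/2$. Here $A\le3/(2\tau_0)<\gamma$, and $X,Y>0$. Since $p^\delta\ge q^\delta$, it suffices that

$$p\,\Theta\ge qN,\qquad\Theta=X(1-\cos\theta)+Y\sin\theta.$$

The definitions of $A$ and $B$ give

$$\frac YX\le\frac{2.08-\kappa'\tau}{\kappa\tau-1.5}\quad(\tau>0),\qquad
\frac YX\le\frac{2+\kappa'|\tau|}{\kappa|\tau|+1.5}\quad(\tau<0),$$

where $\kappa'|\tau|=0.15\,\theta$ in case II.

- If $\theta\le\pi/2$, use $\sin\theta\ge2\theta/\pi$ and $pL\ge q\ln2$. The latter holds because $pL$ is concave in $q$. Then $p\Theta\ge(2\tau_0\ln2/\pi)\,qY\ge qN$.
- If $\pi/2\le\theta\le\pi$, then $Y/X<2.7<\sqrt8$. Hence $\Theta\ge X+\min(X,Y)\ge N$.
- If $\pi\le\theta\le3\pi/2$, then also $|\tau|\ge\pi/\ln2$, and so $Y/X<3/4$. Hence $\Theta\ge X-Y\ge N$.

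Consider finally the low range, $|\tau|\le\tau_0$. Put $E_r=\int_0^{L_r}\mathrm e^{-\delta\sigma}d\sigma$. An average with this decreasing weight is a mixture of uniform averages over intervals $[0,l]$ with $l\le L_r$. Bounds that hold for all these uniform averages therefore hold for it.

In case I, $\theta<1.28$, so $1-\cos\theta\ge0.43\theta^2$. Also $\kappa p^\delta/E_p>3.6$. Equation (12) gives

$$s_p/E_p\ge2.055-0.75\theta+1.2\theta^2>1.93.$$

Since $pE_p/q\ge(1-q)(1+3q/8)>0.885$, we obtain $ps_p>1.70\,q$.

It remains in this case to show $s_q\ge-1.70$. Replacing $\kappa$ by $\gamma$ lowers $s_q$, and turns Eq. (14) into the integral of a damped sinusoid that starts positive. A negative minimum over the upper limit must occur at the second zero of that sinusoid. At this zero $|\tau|L_q\ge\pi+\arctan\frac43>4$, so $\rho=\mathrm e^{-L_q/4}\le \mathrm e^{-1/|\tau|}$. By Eq. (13), the minimum is at least

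$$\gamma-A-\rho\sqrt{(\gamma-A)^2+B^2}\ \ge\ \min(0,\gamma-A)-\rho\sqrt{A^2+B^2}.$$

Here $A\le1$ and $\sqrt{A^2+B^2}\le2.5/|\tau|$. The last expression is thus at least $-0.78-2.5/\mathrm e>-1.70$, as required.

In case II, $\delta(\kappa-\gamma)<0.036$. Moreover $qE_q/(pE_p)\le qL_q/(pL_p)<2$, because the second ratio decreases in $q$ and is below $1.97$ at $q=1/6$. We use Eq. (14), in which the average of $\sin\tau\sigma$ has the sign of $\tau$.

- If $\tau\le0$ or $\tau\ge1.5/\kappa$, the sine term is nonnegative and $c_1>1.83$. The average cosine exceeds $0.51$ for $r=p$, since $\theta\le2.7\ln2$. It always exceeds $-0.22$. Thus $S/(pE_p)\ge1.83\,(0.51-0.44)-0.108>0$.
- If $0<\tau<1.5/\kappa$, then $1.92<c_1<2.12$. The inequality $\sin z/z\ge1-z/\pi$, valid for $z\ge0$, gives
$$s_r/E_r+0.036\ge c_1(1-\tau L_r/\pi)+\kappa\tau-1.5.$$
At fixed $c_1$ the right side is affine in $\tau$. Its endpoint values are at least $0.42$ for $r=p$ and at least $-0.12$ for $r=q$, since $L_q\le\ln6$. Thus $S/(pE_p)\ge0.42-0.24-0.108>0$.

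The continuous function $S$ is positive everywhere and bounded away from zero at infinity. This proves Eq. (8).

We can now establish (A). To construct a solution, replace the collision rate by $\min(|v-w|,n)$ and solve by iteration in total variation. The mean stays zero, and the variance $T$ is at most $T(0)+\epsilon t\langle\xi^2\rangle$. This bound gives tightness, equicontinuity in time and uniform integrability of $|v-w|$. A subsequence therefore converges to a solution for bounded Lipschitz $\phi$. Dominated convergence extends it to all Lipschitz $\phi$, since $\Delta\phi=O(|v-w|)$.

The kick term in Eq. (6) equals $\epsilon\int I(x-v)f(dv)$, where $I(z)=\langle(\xi-z)_+\rangle-(-z)_+$. The function $I$ is Lipschitz, with $0\le I\le I(0)=\langle|\xi|\rangle/2$ and $\int I=\langle\xi^2\rangle/2$. Integrating Eq. (6) over $x$ shows that every solution satisfies

$$\dot T=\epsilon\langle\xi^2\rangle-pq\iint|v-w|^3f(dv)f(dw)\le\epsilon\langle\xi^2\rangle-pq\,T^{3/2}.\tag{16}$$

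In particular, its third absolute moment is locally integrable in time.

For two solutions we have $|u(x)|\le2\int(|v|-|x|)_+F(dv)$. Hence $\int(1+|x|)|u|^mdx$ is locally integrable in time, and we may multiply the equation for $u$ by $u^{[m-1]}$ and integrate. The kick term is nonpositive by Hölder's inequality. Equations (7) and (8) give

$$\frac d{dt}\|u\|_m^m\le-mc\iint|x-w|\,|u(x)|^m\,F(dw)\,dx.\tag{17}$$

Solutions are therefore unique. Since $\int|x-w|F(dw)\ge|x|$, the distance between distinct solutions strictly decreases.

By Eq. (16), the centered laws with $pqT^{3/2}\le\epsilon\langle\xi^2\rangle$ form an invariant set. It is weakly compact, and on it $u=O(1/(1+|x|))$ uniformly, so it is compact for our distance too. A law in this set that minimizes the distance to its image at time one must be fixed by the time-one map. This fixed point is unique. Because the maps for different times commute, it is a steady solution $f_\epsilon$.

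By Eq. (16), $f_\epsilon$ is not a point mass, so $b=\min_x\int|x-w|f_\epsilon(dw)>0$. Equation (17) with $g=f_\epsilon$ gives $\|u(t)\|_m\le \mathrm e^{-cbt/2}\|u(0)\|_m$. This proves (A).

To join the two ingredients we need control of the tails, since $P_a$ has infinite variance. For $x$ between $v$ and $w$,

$$2q\,|v-x||w-x|\le K_x(v,w)\le2\,|v-x||w-x|.\tag{18}$$

For a centered law $g$, the lower bound gives $J_g(x)\ge2q\,U_g(x)[U_g(x)+x]$. If $J_g$ is bounded, it follows that

$$U_g(x)=O\big(1/(1+x)\big)\qquad(x\ge0),\tag{19}$$

and likewise for the reflected law. The constant depends only on $q$ and $\sup J_g$.

Differentiating the three branches of $K_x$ in $w$ shows that $|K_x(v,w)-K_x(v,0)|\le3|w|(v-x)$ for $v>x>0$. Thus $J_g=\mathcal L_0U_g+O(1/x)$. In terms of the bounded function $\Phi_g(s)=\mathrm e^sU_g(\mathrm e^s)$, this reads

$$\mathcal M\Phi_g(s)=J_g(\mathrm e^s)+O(\mathrm e^{-s}),\qquad
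\mathcal M\Phi(s)=\sum_r r\Big[\Phi(s)-\Phi(s+L_r)+2\int_0^{L_r}\Phi(s+\sigma)d\sigma\Big].\tag{20}$$

We need one property of $\mathcal M$, obtained by an argument in the spirit of implicit renewal theory [10]. *If $e$ is nonresonant and $\Phi$ is bounded and continuous on $[0,\infty)$, then $\mathcal M\Phi=O(\mathrm e^{-s})$ implies $\Phi=O(\mathrm e^{-s})$, and $\mathcal M\Phi=0$ implies $\Phi=0$.*

To see this, put $\Psi(s)=\sum_r r\int_0^{L_r}\Phi(s+\sigma)d\sigma$, so that $\mathcal M\Phi=2\Psi-\Psi'$. Boundedness forces $\Psi(s)=\int_0^\infty \mathrm e^{-2\sigma}\mathcal M\Phi(s+\sigma)d\sigma$. Hence both $\Psi$ and $-\Psi'=\Phi-\sum_r r\Phi(\cdot+L_r)$ are $O(\mathrm e^{-s})$. Iterating the last relation, with $\sum_r r\mathrm e^{-L_r}=p^2+q^2<1$, gives

$$\Phi=\Phi_0+O(\mathrm e^{-s}),\qquad\Phi_0(s)=\sum_r r\,\Phi_0(s+L_r).$$

The second equation extends $\Phi_0$ to a bounded continuous function on the whole line. By the Choquet–Deny theorem [11], a bounded continuous function fixed by convolution with a nonarithmetic probability measure is constant. Since $\Psi\to0$, the constant is zero. If $\mathcal M\Phi=0$, all the error terms vanish.

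Now let $g$ be stationary as in (B), and center it. Stationarity means $J_g''=0$. Since $J_g$ is continuous and nonnegative on the whole line, it is constant. By Eq. (18), it vanishes only for a point mass.

For $P_a$, which is stationary by Eq. (5), we have $U=\frac12(\sqrt{x^2+a^2}-x)$ and $\Phi\to a^2/4$. Equation (20) then gives

$$J_{P_a}=Ha^2/2.\tag{21}$$

If $g$ is not a point mass, choose $a$ so that $J_{P_a}=J_g$. The property of $\mathcal M$, applied to $\Phi_g-\Phi_{P_a}$ and to the reflected laws, shows that $u=U_g-U_{P_a}=O(x^{-2})$ at both ends. Equation (8) now applies, and

$$0=\int u^{[m-1]}(J_g-J_{P_a})\,dx\ge c\int|x|\,|u|^mdx.$$

Hence $g=P_a$, which proves (B).

For (C), let $g_\epsilon$ be the law of $v/\sqrt\epsilon$ under $f_\epsilon$. The steady form of Eq. (6) is

$$J_{g_\epsilon}(x)=\int I\big(\sqrt\epsilon\,(x-v)\big)g_\epsilon(dv)\le I(0).$$

Equations (19) and (20) therefore hold uniformly in $\epsilon$. In particular, the laws $g_\epsilon$ are tight, $|v|$ is uniformly integrable, and

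$$J_{g_\epsilon}(x)=I(0)+O\big(\sqrt\epsilon\,(1+|x|)\big).\tag{22}$$

By the upper bound in Eq. (18), every weak limit point is centered and has $J\equiv I(0)$. By (B) and Eq. (21), it is $P_{a_1}$ with $a_1^2=\langle|\xi|\rangle/H$. This proves convergence in law with the width (3).

For the tails, take any sequence with $\epsilon\to0$, $x\to\infty$ and $\sqrt\epsilon\,x\to0$. The convex functions $z\mapsto xU_{g_\epsilon}(xz)$ are uniformly $O(1/z)$, so they have locally uniform subsequential limits on $(0,\infty)$. By Eqs. (20) and (22), the function $\Phi$ of any such limit satisfies $\mathcal M(\Phi-a_1^2/4)=0$ on the whole line. The limit is therefore $a_1^2/(4z)$.

One-sided derivatives of convex functions converge wherever the limit is differentiable. Hence $x^2g_\epsilon(v>x)\to a_1^2/4$, which is also the limit of $x^2P_{a_1}(v>x)$. Weak convergence covers bounded $x$, and reflection covers the negative tail. This proves Eq. (4).

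Finally, let $e$ be resonant and $\xi=\pm1$. Choose $\omega\ne0$ with $p^{i\omega}=q^{i\omega}=1$, and use the Lipschitz function $\phi=|v|^{1+i\omega}$ in Eq. (2). After rescaling, stationarity gives

$$\frac12\iint|v-w|\,\Delta\phi\;g_\epsilon(dv)g_\epsilon(dw)=-\epsilon^{-i\omega/2}\,[1+O(\sqrt\epsilon)].$$

Since $\Delta\phi$ vanishes when $v=0$ or $w=0$, the integrand is $O(|v||w|)$. If $g_\epsilon$ converged weakly, uniform integrability would make the left side converge. The right side does not converge, and this completes the proof of (C).

In conclusion, binary inelastic collisions and rare kicks produce exactly the distribution proposed in Ref. [1]. The driving enters only through the mean impulse per unit time, $\epsilon\langle|\xi|\rangle$, even for asymmetric kicks. For $e=0.8$, Eq. (3) gives $a^2\approx3.08\,\epsilon\langle|\xi|\rangle$, with no adjustable constant. The uniqueness and convergence results concern the one-dimensional Boltzmann equation, and we do not claim them for the dense two-dimensional bed of Ref. [1]. In higher dimensions, Eq. (5) shows that collisions which average whole velocity vectors at rate $|v-w|$ have a stationary state in which every component follows Eq. (1). Whether rare kicks select that state is a question we leave open.
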